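\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\dx}{\,\mathrm{d}\mathbf{x}}
\newcommand{\dt}{\,\mathrm{d}t}
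\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Global weak solutions to the three-dimensional compressible Navier--Stokes equations without heat conduction, with vacuum and unbounded pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a viscous polytropic gas in $\R^3$ with zero heat conductivity, keeping the viscous heating in the energy equation. We prove that a global weak solution exists if the initial energy is small and $(\gamma-1)\mu/(2\mu+\lambda)$ lies below a universal threshold; the value $1/30$ is admissible. The density and the pressure may be discontinuous and have large oscillations, the pressure may be unbounded, and vacuum is allowed in the interior and at infinity. Mass, momentum and total energy are conserved locally, and the density is bounded uniformly in time. If the initial pressure has a gradient in $L^6$ and a positive limit at infinity, and the velocity is compatible with it, then no restriction on the coefficients is needed. This gives a counterpart, without heat conduction, of the small-energy theory of Hoff (Arch. Ration. Mech. Anal. 139 (1997)) and Huang--Li (Arch. Ration. Mech. Anal. 227 (2018)). The obstacle is that the heating contains the square of a singular integral of the pressure. We absorb it into the damping of an $L^{7/3}$ functional, adapting an idea used by Wang and Zhong (arXiv:2601.11852) for barotropic flow at a no-slip wall.
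\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
A viscous polytropic gas which does not conduct heat is governed by
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\divv(\rho\bu)=0,\\
(\rho\bu)_t+\divv(\rho\bu\otimes\bu)+\nabla P=\divv\mathbb S,\\
\mathcal E_t+\divv\big((\mathcal E+P)\bu\big)=\divv(\mathbb S\bu).
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $\bu$ the velocity and $P\ge0$ the pressure. The total energy and the viscous stress are
\[
\mathcal E=\frac12\rho|\bu|^2+\frac{P}{\gamma-1},\qquad
\mathbb S=\mu(\nabla\bu+\nabla\bu^\top)+\lambda\divv\bu\,\mathbb I,
\]
with constants
\begin{equation}\label{phys}
\gamma>1,\qquad \mu>0,\qquad 2\mu+3\lambda\ge0 .
\end{equation}
We pose \eqref{ns} in $\R^3$, with
\begin{equation}\label{data}
(\rho,\bu,P)|_{t=0}=(\rho_0,\bu_0,P_0),\qquad (\bu,P)\to(\mathbf 0,\tP)\ \text{ as }|\bx|\to\infty,
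\end{equation}
where $\tP\ge0$ is a constant. For smooth solutions, the energy equation can be replaced by
\begin{equation}\label{pe}
P_t+\divv(P\bu)+(\gamma-1)P\divv\bu=(\gamma-1)\,\mathbb S:\nabla\bu .
\end{equation}
The right-hand side is the viscous heating.

For barotropic flow there are two theories of discontinuous solutions. Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} con\-struc\-ted finite-energy weak solutions for large data. Hoff \cite{H95} constructed more regular solutions, with bounded density, for data of small energy, and Huang, Li and Xin \cite{HLX} obtained classical solutions with small energy, large oscillations and vacuum. Both theories have been extended to gases with \emph{positive} heat conductivity. Large weak solutions exist for suitable constitutive laws \cite{Fe}.For the ideal gas with constant coefficients, Matsumura and Nishida \cite{MN} treated small smooth data and Hoff \cite{H97} discontinuous data of small energy. Vacuum was admitted by Huang and Li \cite{HL} and by Wen and Zhu \cite{WenZhu}. Very recently, Lei and Song \cite{LS} obtained large global solutions in the plane for a density-dependent bulk viscosity, while Gu and Huang \cite{GH} constructed imploding solutions in $\R^3$. In all these works heat conduction is present, and in the existence results it is used to regularize the temperature.

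Much less is known about \eqref{ns}. In one dimension we refer to Liu and Zeng \cite{LZ} for small solutions and to \cite{Li,LX} for large ones. In three dimensions, global solutions have been obtained for small perturbations of a constant state in $H^2$ or smoother spaces; see Duan and Ma \cite{DM} and Tan and Wang \cite{TW}. Xin \cite{Xin} and Xin and Yan \cite{XY} showed that classical solutions with compactly supported density break down, however small the data are; see \cite{HX} for blow-up criteria. Global weak solutions are available for the simplified model in which the viscous heating is deleted and the entropy is merely transported \cite{Lions,Mal}. To our knowledge, it has remained open whether the full system \eqref{ns} has global solutions for discontinuous data in more than one dimension, even when the energy is small.

The difficulty can be read off from \eqref{pe}. Put $\nu=2\mu+\lambda$, let $\tP=0$, and neglect inertia, as is appropriate at small scales. Then $\bu=\nu^{-1}\nabla\Delta^{-1}P$, and \eqref{pe} becomes
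\begin{equation}\label{model}
\nu(P_t+\bu\cdot\nabla P)=-P^2+\frac{2\mu(\gamma-1)}{\nu}\Big(|\mathcal TP|^2-\frac23P^2\Big),
\qquad \mathcal T\triangleq\nabla^2\Delta^{-1}-\frac13\mathbb I .
\end{equation}
The last term vanishes for planar flows. In general it is the square of a singular integral. Since $\mathcal T$ is unbounded on $L^\infty$ and there is no diffusion, the pointwise bound on the pressure from which Hoff's method starts is not available. The dissipation is not controlled by the conserved energy either, because it is converted into pressure and then does work on the gas.

An obstruction of a similar kind occurs for barotropic flow at a no-slip wall. Wang and Zhong \cite{WZ} split the effective viscous flux there into a regular part and an operator of order zero acting on the pressure. Under a condition on the viscosities, the second part is absorbed by the damping in an $L^\theta$ estimate, so that no $L^\infty$ estimate is needed. An $L^p$ version of Hoff's framework had been introduced by Bresch and Burtea \cite{BB} for anisotropic viscosity. The purpose of this paper is to carry that idea over to \eqref{ns}, where the singular operator is produced in the interior by the heating and enters quadratically.

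\subsection{Main results}
Function spaces and spatial integrals are taken over $\R^3$ unless another set is indicated. We write $B_R$ for the ball of radius $R$ centered at the origin, $D^1=\{v\in L^6:\nabla v\in L^2\}$, and $|\cdot|$ for the Euclidean norm of a vector or matrix. We set
\begin{equation}\label{not}
\dot f\triangleq f_t+\bu\cdot\nabla f,\qquad p\triangleq P-\tP,\qquad
F\triangleq\nu\divv\bu-p,\qquad \bo\triangleq\curl\bu,
\end{equation}
so that $F$ is the effective viscous flux and $\bo$ the vorticity. The Lam\'e operator is $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\divv$. For a matrix $A$ let
\begin{equation}\label{Q}
\Q(A)\triangleq2\mu\Big|\frac{A+A^\top}2-\frac{\tr A}3\,\mathbb I\Big|^2+\Big(\nu-\frac43\mu\Big)(\tr A)^2 .
\end{equation}
By \eqref{phys} this quadratic form is nonnegative, and $\mathbb S:\nabla\bu=\Q(\nabla\bu)$.

The initial energy is
\begin{equation}\label{C0}
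C_0\triangleq\int\Big(\frac12\rho_0|\bu_0|^2+G(P_0)\Big)\dx,\qquad
G(P)\triangleq\frac{P-\gamma\tP^{1-1/\gamma}P^{1/\gamma}}{\gamma-1}+\tP .
\end{equation}
For $\tP=0$ this is the total energy. For $\tP>0$ the function $G$ is strictly convex and vanishes to second order at $\tP$. In both cases
\begin{equation}\label{Gprop}
\gamma PG'(P)-G(P)=p,\qquad G(P)\ge c\min\{p^2,|p|\},
\end{equation}
with $c=c(\gamma,\tP)>0$.

\begin{definition}\label{def}
A triple $(\rho,\bu,P)$ is a global weak solution of \eqref{ns}, \eqref{data} if $\rho,P\ge0$,
\[
\rho\in L^\infty_{\loc}([0,\infty);L^\infty),\qquad \bu\in L^\infty_{\loc}([0,\infty);D^1),\qquad P-\tP\in L^\infty_{\loc}([0,\infty);L^2),
\]
and the three conservation laws \eqref{ns} hold against all test functions in $C_c^\infty(\R^3\times[0,\infty))$, with initial values $\rho_0$, $\rho_0\bu_0$ and $\frac12\rho_0|\bu_0|^2+P_0/(\gamma-1)$.
\end{definition}

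Given positive numbers $\hat\rho$, $\sigma$ and $M$, none of which needs to be small or large, we assume that
\begin{equation}\label{ass}
0\le\rho_0\le\hat\rho,\qquad P_0\ge\sigma\rho_0^\gamma,\qquad \bu_0\in H^1,\qquad
\|\nabla\bu_0\|_{L^2}+\|P_0-\tP\|_{L^{7/3}}\le M .
\end{equation}
The second condition says that the initial entropy is bounded from below. Put
\begin{equation}\label{rhobar}
\bar\rho\triangleq1+\max\big\{\hat\rho,\ ((1+\tP)/\sigma)^{1/\gamma}\big\}.
\end{equation}
Finally, let $\Lambda$ be the norm of the operator $\mathcal T$ in \eqref{model} from $L^{10/3}(\R^3)$ to $L^{10/3}(\R^3;\R^{3\times3})$. Our structural condition is
\begin{equation}\label{struct}
\frac{(\gamma-1)\mu}{2\mu+\lambda}\,(3\Lambda^2-2)<\frac67 .
\end{equation}

\begin{theorem}\label{t1}
Let $\tP\ge0$ and assume \eqref{phys}, \eqref{ass} and \eqref{struct}. There is $\varepsilon>0$, depending only on $\mu,\lambda,\gamma,\tP,\hat\rho,\sigma$ and $M$, such that if $C_0\le\varepsilon$, then \eqref{ns}, \eqref{data} has a global weak solution satisfying
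\begin{equation}\label{class}
\begin{cases}
0\le\rho\le2\bar\rho,\qquad P\ge\sigma\rho^\gamma\qquad\text{a.e. in }\R^3\times(0,\infty),\\
\sqrt\rho\,\bu,\ \nabla\bu\in L^\infty(0,\infty;L^2),\qquad P-\tP\in L^\infty(0,\infty;L^2\cap L^{7/3}),\\
\nabla\bu,\ P-\tP\in L^{10/3}(\R^3\times(0,\infty)),\qquad \nabla F,\ \nabla\bo\in L^2(\R^3\times(0,\infty)).
\end{cases}
\end{equation}
Moreover, \eqref{pe} holds in the sense of distributions, $P-\tP$ is weakly continuous in time with values in $L^2$, and
\begin{equation}\label{decay}
\lim_{t\to\infty}\|P(t)-\tP\|_{L^{7/3}}=0 .
\end{equation}
\end{theorem}

The condition \eqref{struct} is needed only for rough pressures. The density may still be discontinuous in the next result.

\begin{theorem}\label{t2}
Let $\tP>0$ and assume \eqref{phys} and \eqref{ass}. Suppose in addition that
\begin{equation}\label{ass2}
\mathcal L\bu_0-\nabla P_0=\sqrt{\rho_0}\,\bg,\qquad \|\bg\|_{L^2}+\|\nabla P_0\|_{L^6}\le M .
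\end{equation}
Then the conclusion of Theorem \ref{t1} holds without the assumption \eqref{struct}. Furthermore,
\begin{equation}\label{class2}
|P-\tP|\le\tP/2,\qquad \nabla P\in L^\infty(0,\infty;L^6),\qquad \nabla^2\bu\in L^2_{\loc}([0,\infty);L^6),
\end{equation}
and $\rho>0$ a.e. if $\rho_0>0$ a.e.
\end{theorem}

\begin{remark}
In contrast with \cite{DM,TW}, the density is not assumed to be continuous, positive, close to a constant, or convergent at infinity. In contrast with \cite{Lions,Mal}, the viscous heating is retained, and both the total and the internal energy balances are equalities. Theorem \ref{t1} covers, for instance, a gas at rest whose pressure exceeds $\tP$ by an arbitrarily large constant on a set of sufficiently small measure. It also covers compactly supported $(\rho_0,P_0)$.
\end{remark}

\begin{remark}\label{r30}
Condition \eqref{struct} holds whenever
\[
2\mu+\lambda\ge30(\gamma-1)\mu .
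\]
Indeed, for $r\ge2$ and Hilbert space valued $f\in L^r$, $g\in L^{r'}$, one has \cite{NV,PSW}
\[
2\int_0^\infty\!\!\int|\nabla e^{t\Delta}f|\,|\nabla e^{t\Delta}g|\dx\dt\le(r-1)\|f\|_{L^r}\|g\|_{L^{r'}} .
\]
If $g$ is a symmetric traceless matrix field, then $|\divv g|^2\le\frac53|\nabla g|^2$ and, by Plancherel's theorem, $\int\mathcal Tf:g\dx=2\int_0^\infty\!\int\nabla e^{t\Delta}f\cdot\divv e^{t\Delta}g\dx\dt$. Hence $\Lambda^2\le\frac53(\frac73)^2$, and $3\Lambda^2-2\le\frac{227}9<\frac{180}7$. Thus Theorem \ref{t1} applies to every $\gamma$ when the bulk viscosity is large enough, and to all viscosities when $\gamma\le47/45$.
\end{remark}

\begin{remark}
We state what is not proved. The numerical bound above does not reach $\gamma=7/5$ or $5/3$ with zero bulk viscosity; for these gases we have only Theorem \ref{t2}. We do not know whether \eqref{struct} is necessary, and we claim nothing about large energy or uniqueness. Also, our unknown is the internal energy per unit volume, $P/(\gamma-1)$, so a temperature is defined only where $\rho>0$. Since the viscosity is constant, heat is also produced in vacuum regions, and $P$ need not vanish there. For this reason there is no conflict with \cite{Xin,XY}, where it does vanish.
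\end{remark}

\subsection{Strategy of the proof}
We mollify the heating term, prove estimates independent of the mollification and of the lower bound of the density, and pass to the limit. There are four points.

The first is the estimate of the pressure. We write $\bu=\bU+\bw$, where $\nabla\bU$ is an operator of order zero applied to $p$, and $\nabla^2\bw$ is controlled by $\rho\dot\bu$. This splitting is classical \cite{H95,De,SWZ}; what we take from \cite{WZ} is the absorption of the singular part by damping. We construct a convex function $\Phi$ such that
\begin{equation}\label{intro-key}
\ddt\int\Phi(p)\dx+c\|p\|_{L^{10/3}}^{10/3}\le C\|p\|_{L^2}^{4/3}\|\rho\dot\bu\|_{L^2}^2 .
\end{equation}
It behaves like $|p|^{7/3}$ for large $p$ and, if $\tP>0$, like $|p|^{10/3}$ for small $p$. The damping is then of order $|p|^{10/3}$ in both ranges. This exponent matches the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}_{t,x}$ available for $\nabla\bw$.

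The second is the source of smallness. The energy \eqref{C0} controls only a dissipation whose weight degenerates where $P$ is large, and it gives no dissipation at all if $\tP=0$. We interpolate it with the bounds supplied by \eqref{intro-key} (Lemma \ref{lsmall}). This closes the estimate obtained from Hoff's multiplier $\dot\bu$.

The third is the bound on the density. The second-level estimate of Hoff would require $\nabla\bu\in L^4_{t,x}$, which we do not have. Following \cite{VK,Lions,De}, we write $F$ as a material derivative plus a commutator. The commutator is bounded because $10/3>3$. The lower bound on the entropy then provides the damping needed for an argument of Zlotnik's type \cite{Zl}.

The last is the limit. We prove strong convergence of neither $\rho$ nor $P$. It is not needed, because $\Q(\nabla\bu)-p\divv\bu$ is the sum of $F\divv\bu+\mu|\bo|^2$ and a null Lagrangian, while $\bu$, $F$ and $\bo$ do converge strongly.

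Section \ref{s2} contains the approximate problem, some inequalities and the proof of \eqref{intro-key}. The \textit{a priori} estimates are derived in Section \ref{s3}, and the theorems are proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}
\subsection{Auxiliary results and inequalities}
Let $\eta_\delta$, $0<\delta<1$, be a standard even nonnegative mollifier supported in $B_\delta$. The approximate problem is
\begin{equation}\label{app}
\begin{cases}
\rho_t+\divv(\rho\bu)=0,\\
\rho\dot\bu+\nabla p=\mathcal L\bu,\\
\dot P+\gamma P\divv\bu=(\gamma-1)H,\qquad H\triangleq\eta_\delta*\Q(\nabla\bu),
\end{cases}
\end{equation}
with initial data $(\rho_0^\delta,\bu_0^\delta,P_0^\delta)$. Note that $H\ge0$ and
\begin{equation}\label{Hb}
\|H\|_{H^3}\le C(\delta)\|\nabla\bu\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{lloc}
Let $(\rho_0^\delta-\delta,\bu_0^\delta,P_0^\delta-\tP)\in H^3$ and $\inf\rho_0^\delta>0$. Then \eqref{app} has a unique solution on some interval $[0,T]$ with
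\[
(\rho-\delta,\bu,p)\in C([0,T];H^3),\qquad \bu\in L^2(0,T;H^4),\qquad \inf\rho>0 .
\]
Besides $\delta$ and the coefficients, $T$ depends only on an upper bound for the $H^3$ norm of the data and a lower bound for $\rho_0^\delta$.
\end{lemma}
\begin{proof}
This is the usual iteration for hyperbolic--parabolic systems (cf. \cite{MN}). Let $\bv$ lie in the ball of radius $R$ of $\mathcal X=C([0,T];H^3)\cap L^2(0,T;H^4)$. Solve the first and third equations of \eqref{app} with $\bv$ in place of $\bu$. By \eqref{Hb} and $\|\nabla\bv\|_{L^1(0,T;H^3)}\le R\sqrt T$, for $T\le T(R)$ we have $\rho\ge\frac12\inf\rho_0^\delta$, and $(\rho-\delta,p)$ is bounded in $H^3$ independently of $R$. The linear parabolic system $\rho\bu_t-\mathcal L\bu=-\rho\bv\cdot\nabla\bv-\nabla p$ then has a solution with $\|\bu\|_{\mathcal X}\le C(1+C(R)\sqrt T)$, where $C$ is independent of $R$. So the ball is invariant if $R=2C$ and $T$ is small. On it, $\bv\mapsto\eta_\delta*\Q(\nabla\bv)$ is Lipschitz from $H^1$ to $L^2$ at each time. The $L^2$ estimates for differences therefore show that $\bv\mapsto\bu$ contracts in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for small $T$. They also give uniqueness.
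\end{proof}

We call these solutions \emph{strong}. Let $X(\by,t)$ be the flow of $\bu$ and $J=\det\nabla_\by X$, so that $J_t=J\,\divv\bu(X,t)$. Since $H\ge0$,
\begin{equation}\label{flow}
\rho(X,t)=\rho_0^\delta(\by)J^{-1},\qquad P(X,t)\ge P_0^\delta(\by)J^{-\gamma}.
\end{equation}
Our data will satisfy $\inf P_0^\delta>0$ if $\tP>0$, and $0\le P_0^\delta\in L^1$ if $\tP=0$. These properties persist as long as the strong solution exists.

We use the following standard Calder\'on--Zygmund, Sobolev, logarithmic and product inequalities; see \cite{BKM,Maj} for the last two.
\begin{lemma}\label{lineq}
For $1<r<\infty$ and $\bv\in D^1$ we have $\|\nabla\bv\|_{L^r}\le C(r)(\|\divv\bv\|_{L^r}+\|\curl\bv\|_{L^r})$, $\|\bv\|_{L^6}\le C\|\nabla\bv\|_{L^2}$, and
\begin{equation}\label{morrey}
\|\bv\|_{L^\infty}\le C\|\nabla\bv\|_{L^2}^{1/6}\|\nabla\bv\|_{L^{10/3}}^{5/6},\qquad
|\bv(\bx)-\bv(\by)|\le C|\bx-\by|^{1/10}\|\nabla\bv\|_{L^{10/3}} .
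\end{equation}
Whenever the right-hand sides are finite, and $|\alpha|+|\beta|\le m$ in \eqref{moser},
\begin{gather}
\|f\|_{L^\infty}+\|\nabla^2\Delta^{-1}f\|_{L^\infty}\le C\|f\|_{L^2}^{1/4}\|\nabla f\|_{L^6}^{3/4},\label{gn}\\
\|\nabla^2\Delta^{-1}f\|_{L^\infty}\le C(1+\|f\|_{L^2}+\|f\|_{L^\infty})\log(e+\|\nabla f\|_{L^6}),\label{bkm}\\
\|\partial^\alpha f\,\partial^\beta g\|_{L^2}\le C(m)\big(\|f\|_{L^\infty}\|g\|_{H^m}+\|g\|_{L^\infty}\|f\|_{H^m}\big).\label{moser}
\end{gather}
\end{lemma}

The next representation of the flux is in the spirit of \cite{VK,Lions,De}.
\begin{lemma}\label{lflux}
Let $(\rho,\bu,P)$ be a strong solution with $\rho\le2\bar\rho$, and set $\psi=\Delta^{-1}\divv(\rho\bu)$. Then
\begin{equation}\label{Fpsi}
\nu\divv\bu=p+\dot\psi-\mathcal C,
\end{equation}
where, with $C=C(\bar\rho)$,
\begin{align}
\|\psi\|_{L^\infty}&\le C\|\sqrt\rho\,\bu\|_{L^2}^{1/2}\|\nabla\bu\|_{L^2}^{1/2},\label{psib}\\
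\|\mathcal C\|_{L^\infty}&\le C\|\nabla\bu\|_{L^2}^{1/6}\|\nabla\bu\|_{L^{10/3}}^{5/6}\big(\|\nabla\bu\|_{L^{10/3}}+\|\sqrt\rho\,\bu\|_{L^2}\big).\label{Cb}
\end{align}
\end{lemma}
\begin{proof}
Applying $\Delta^{-1}\divv$ to the momentum equation gives $F=\psi_t+\partial_i\partial_j\Delta^{-1}(\rho u^iu^j)$, with summation over repeated indices. This is \eqref{Fpsi} with
\[
\mathcal C=u^i\partial_i\partial_j\Delta^{-1}(\rho u^j)-\partial_i\partial_j\Delta^{-1}(\rho u^iu^j).
\]
The kernel of $\Delta^{-1}\divv$ is $O(|\bx|^{-2})$, so $\|\psi\|_{L^\infty}\le C(R^{1/2}\|\rho\bu\|_{L^6}+R^{-1/2}\|\rho\bu\|_{L^2})$ for every $R>0$. Optimizing in $R$ yields \eqref{psib}. Next,
\[
|\mathcal C(\bx)|\le C\int\frac{|\bu(\bx)-\bu(\by)|}{|\bx-\by|^3}\,|\rho\bu|(\by)\,\mathrm d\by .
\]
By \eqref{morrey}, the region $|\bx-\by|<1$ contributes at most $C\|\nabla\bu\|_{L^{10/3}}\|\bu\|_{L^\infty}$. Its complement contributes at most $C\|\bu\|_{L^\infty}\|\rho\bu\|_{L^2}$. Using \eqref{morrey} again, we obtain \eqref{Cb}.
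\end{proof}

\subsection{An exposition on the viscous heating}
For a strong solution define
\begin{equation}\label{Uw}
\bU\triangleq\nu^{-1}\nabla\Delta^{-1}p,\qquad \bw\triangleq\bu-\bU,\qquad
E\triangleq\int\Big(\frac{F^2}\nu+\mu|\bo|^2\Big)\dx,\qquad \D\triangleq\int\rho|\dot\bu|^2\dx .
\end{equation}

\begin{lemma}[Decomposition of the velocity]\label{ldec}
We have $\nu\divv\bw=F$, $\curl\bw=\bo$, and
\begin{equation}\label{Lw}
\rho\dot\bu=\mathcal L\bw=\nabla F-\mu\curl\bo .
\end{equation}
For $1<r<\infty$,
\begin{equation}\label{ell}
\|\nabla\bU\|_{L^r}\le C\|p\|_{L^r},\qquad \|\nabla\bw\|_{L^2}^2\le CE,\qquad \|\nabla^2\bw\|_{L^r}\le C\|\rho\dot\bu\|_{L^r}.
\end{equation}
Moreover,
\begin{equation}\label{QU}
\|\Q(\nabla\bU)\|_{L^{5/3}}\le\frac{\Theta}{\nu}\|p\|_{L^{10/3}}^2,\qquad
\Theta\triangleq1+\frac{2\mu}{\nu}\Big(\Lambda^2-\frac23\Big).
\end{equation}
\end{lemma}
\begin{proof}
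Since $\curl\bU=0$ and $\nu\divv\bU=p$, we have $\mathcal L\bU=\nabla p$. This gives \eqref{Lw}, and \eqref{ell} follows from the Calder\'on--Zygmund inequality. By \eqref{Q},
\[
\nu^2\Q(\nabla\bU)=2\mu|\mathcal Tp|^2+\Big(\nu-\frac43\mu\Big)p^2 ,
\]
and \eqref{QU} follows from Minkowski's inequality and the definition of $\Lambda$.
\end{proof}

Observe that \eqref{struct} is equivalent to
\begin{equation}\label{struct2}
(\gamma-1)\Theta<\gamma-\frac37 .
\end{equation}
Define $\Phi$ on $[-\tP,\infty)$ by $\Phi(0)=0$ and
\begin{equation}\label{Phi}
\Phi'(s)=\frac{s^{7/3}}{s+\tP}\quad\text{for }s>0,\qquad
\Phi'(s)=-\frac{4\gamma|s|^{7/3}}{\tP}\quad\text{for }-\tP\le s<0 .
\end{equation}
The second range is empty if $\tP=0$. The function $\Phi$ is of class $C^1$, convex, and positive away from $0$. It satisfies
\begin{equation}\label{Phiprop}
\Phi'(s)\le|s|^{4/3},\qquad |\Phi'(s)|\le C|s|^{4/3},\qquad \Phi(s)\ge c\,s^{7/3}\ \text{ for }s\ge1+\tP .
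\end{equation}
We also fix $\tau_0\in(0,\frac12]$, depending only on $\mu,\lambda,\gamma$, such that $\tau_0(\gamma-1)\Theta<\gamma-\frac37$.

\begin{lemma}[Absorption of the heating]\label{lkey}
Let $(\rho,\bu,P)$ be a strong solution. Assume either that \eqref{struct} holds, or that $\tP>0$ and $\|p\|_{L^\infty}\le\tau_0\tP$. Then
\begin{equation}\label{key}
\ddt\int\Phi(p)\dx+c\|p\|_{L^{10/3}}^{10/3}\le C\|p\|_{L^2}^{4/3}\|\rho\dot\bu\|_{L^2}^2,
\end{equation}
where $c,C>0$ depend only on $\mu,\lambda$ and $\gamma$.
\end{lemma}
\begin{proof}
Put $\Psi(s)=\gamma(s+\tP)\Phi'(s)-\Phi(s)$. We claim that
\begin{equation}\label{Psi}
s\Psi(s)\ge\Big(\gamma-\frac37\Big)|s|^{10/3},\qquad |\Psi(s)|\le C|s|^{7/3}.
\end{equation}
For $s>0$ we have $\Psi(s)=\gamma s^{7/3}-\Phi(s)$ and $0\le\Phi(s)\le\frac37s^{7/3}$. For $-\tP\le s<0$,
\[
-\Psi(s)=4\gamma|s|^{7/3}\,\frac{\gamma(\tP-|s|)+\frac3{10}|s|}{\tP},
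\]
and the fraction lies between $\frac3{10}$ and $\gamma$. This proves \eqref{Psi}.

From the third equation of \eqref{app} and $\nu\divv\bu=p+F$ we get
\[
\ddt\int\Phi(p)\dx=-\frac1\nu\int\Psi(p)(p+F)\dx+(\gamma-1)\int\Phi'(p)H\dx .
\]
Let $m=1$ under the first hypothesis and $m=\tau_0$ under the second. In both cases $\Phi'(p)\le m|p|^{4/3}$ and $m(\gamma-1)\Theta<\gamma-\frac37$. Since $H\ge0$,
\begin{equation}\label{k1}
\ddt\int\Phi(p)\dx+\frac{\gamma-\frac37}{\nu}\|p\|_{L^{10/3}}^{10/3}
\le C\int|p|^{7/3}|F|\dx+m(\gamma-1)\int|p|^{4/3}H\dx .
\end{equation}
Let $\tau>0$. By H\"older's and Young's inequalities,
\begin{equation}\label{k2}
\int|p|^{7/3}|F|\dx\le\|p\|_{L^{10/3}}^{5/3}\|p\|_{L^2}^{2/3}\|F\|_{L^6}
\le\tau\|p\|_{L^{10/3}}^{10/3}+C(\tau)\|p\|_{L^2}^{4/3}\|\nabla\bw\|_{L^6}^2 .
\end{equation}
As $\Q$ is a nonnegative quadratic form, $\Q(\nabla\bu)\le(1+\tau)\Q(\nabla\bU)+C(\tau)|\nabla\bw|^2$. Convolution with $\eta_\delta$ does not increase Lebesgue norms, so \eqref{QU} gives
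\begin{align}
\int|p|^{4/3}H\dx
&\le(1+\tau)\|p\|_{L^{10/3}}^{4/3}\|\Q(\nabla\bU)\|_{L^{5/3}}+C(\tau)\|p\|_{L^2}^{4/3}\|\nabla\bw\|_{L^6}^2\notag\\
&\le(1+\tau)\frac\Theta\nu\|p\|_{L^{10/3}}^{10/3}+C(\tau)\|p\|_{L^2}^{4/3}\|\nabla\bw\|_{L^6}^2 .\label{k3}
\end{align}
Insert \eqref{k2} and \eqref{k3} into \eqref{k1}, take $\tau$ small, and use $\|\nabla\bw\|_{L^6}\le C\|\rho\dot\bu\|_{L^2}$. This yields \eqref{key}.
\end{proof}

\section{\textit{A priori} estimates}\label{s3}
Let the data satisfy the assumptions of Theorem \ref{t1} or Theorem \ref{t2}, with $C_0\le\varepsilon\le1$. We approximate them by
\begin{equation}\label{appdata}
\begin{gathered}
\rho_0^\delta=\delta+(1-\delta)\,\eta_\delta*(\rho_0\mathbf 1_{B_{R_\delta}}),\qquad
\bu_0^\delta=(1-\delta)\,\eta_\delta*\bu_0,\\
P_0^\delta=\tP+(1-\delta)\,\eta_\delta*(P_0-\tP),
\end{gathered}
\end{equation}
where $1/\delta\le R_\delta<\infty$. By \eqref{Gprop} and \eqref{ass}, $\|P_0-\tP\|_{L^2}\le C$, so Lemma \ref{lloc} applies. Jensen's inequality gives
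\begin{equation}\label{ent0}
\sigma(\rho_0^\delta-\delta)^\gamma\le P_0^\delta,\qquad \int G(P_0^\delta)\dx\le\int G(P_0)\dx .
\end{equation}
Also $\rho_0^\delta\le\bar\rho$, $\rho_0^\delta\to\rho_0$ a.e., and $\bu_0^\delta\to\bu_0$ in $H^1$. Hence the energy of \eqref{appdata} is at most $2\varepsilon$ for small $\delta$.

In the case of Theorem \ref{t2} we choose $R_\delta$ so large that
\[
\int_{|\bx|>R_\delta-1}|\eta_\delta*(\sqrt{\rho_0}\,\bg)|^2\dx\le\delta .
\]
We have $\mathcal L\bu_0^\delta-\nabla P_0^\delta=(1-\delta)\eta_\delta*(\sqrt{\rho_0}\,\bg)$ and $|\eta_\delta*(\sqrt{\rho_0}\,\bg)|^2\le(\eta_\delta*\rho_0)(\eta_\delta*|\bg|^2)$. Therefore
\begin{equation}\label{D0}
\D(0)\le M^2+1,\qquad \|\nabla P_0^\delta\|_{L^6}\le M .
\end{equation}

Throughout this section $\delta$ is small, and $(\rho,\bu,P)$ is the strong solution with data \eqref{appdata} on an interval $[0,T]$ with
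\begin{equation}\label{Tdelta}
T\le T_\delta\triangleq\frac{\frac\nu2\log(1/\delta)-3}{1+\tP}.
\end{equation}
Note that $T_\delta\to\infty$ as $\delta\to0$. We introduce the functionals
\begin{align*}
A_1(T)&\triangleq\sup_{[0,T]}\Big(E+\int\Phi(p)\dx\Big)+\int_0^T\Big(\D+\|p\|_{L^{10/3}}^{10/3}\Big)\dt,\\
A_2(T)&\triangleq\sup_{[0,T]}\|\nabla p\|_{L^6}.
\end{align*}
The functional $A_2$ is used only for Theorem \ref{t2}. For Theorem \ref{t1}, every statement involving $A_2$ or $K_2$ is to be omitted.

\begin{proposition}\label{prop}
There are positive constants $K_1$, $K_2$ and $\varepsilon$, depending only on $\mu$, $\lambda$, $\gamma$, $\tP$, $\hat\rho$, $\sigma$ and $M$, such that $A_1(0)\le K_1$, $A_2(0)\le K_2$, and the bounds
\begin{equation}\label{hyp}
\sup_{\R^3\times[0,T]}\rho\le2\bar\rho,\qquad A_1(T)\le2K_1,\qquad A_2(T)\le2K_2
\end{equation}
imply
\begin{equation}\label{imp}
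\sup_{\R^3\times[0,T]}\rho\le\frac32\bar\rho,\qquad A_1(T)\le K_1,\qquad A_2(T)\le K_2 .
\end{equation}
\end{proposition}

The proof occupies Lemmas \ref{len}--\ref{lA2}. Below, $C$ depends only on the parameters listed in the proposition, and $C(K_1)$ may also depend on $K_1$. We write $o(1)$ for a quantity bounded by $C(K_1,K_2)\varepsilon^c$, where $c>0$ is an absolute constant. No constant depends on $\delta$ or $T$. We will fix $K_1$, $K_2$ and $\varepsilon$ in this order.

\begin{lemma}\label{len}
It holds that
\begin{equation}\label{energy}
\sup_{[0,T]}\int\Big(\frac12\rho|\bu|^2+G(P)\Big)\dx\le2\varepsilon .
\end{equation}
If $\tP>0$, then also
\begin{equation}\label{wdiss}
\int_0^T\!\!\int\Big(\frac{\tP}{\eta_\delta*P}\Big)^{1-1/\gamma}\Q(\nabla\bu)\dx\dt\le2\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
Multiplying the momentum equation by $\bu$, we find
\begin{equation}\label{kin}
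\frac12\ddt\int\rho|\bu|^2\dx=\int\big(p\divv\bu-\Q(\nabla\bu)\big)\dx=-\int\big(F\divv\bu+\mu|\bo|^2\big)\dx .
\end{equation}
By \eqref{Gprop} and the third equation of \eqref{app},
\[
\ddt\int G(P)\dx=-\int p\divv\bu\dx+\int\big(1-(\tP/P)^{1-1/\gamma}\big)H\dx ,
\]
where the quotient is absent if $\tP=0$. Add these identities and note that $\int H\dx=\int\Q(\nabla\bu)\dx$. It remains to use that $\eta_\delta$ is even and that $\eta_\delta*P^{-a}\ge(\eta_\delta*P)^{-a}$ for $a=1-1/\gamma$.
\end{proof}

The next lemma converts the small energy into smallness of the norms that enter the nonlinear estimates.

\begin{lemma}\label{lsmall}
Assume \eqref{hyp}. Then
\begin{gather}
\sup_{[0,T]}\|p\|_{L^2}=o(1),\label{psmall}\\
\sup_{[0,T]}\|\nabla\bu\|_{L^2}^2+\int_0^T\|\nabla\bu\|_{L^{10/3}}^{10/3}\dt\le C(K_1).\label{ubd}
\end{gather}
Moreover,
\begin{align}
\int_0^T\|\nabla\bu\|_{L^2}^2\dt&=o(1)&&\text{if }\tP>0,\label{case1}\\
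E&\le o(1)\,\D^{1/2}&&\text{if }\tP=0.\label{case0}
\end{align}
In both cases, uniformly over intervals $I\subset[0,T]$ of length at most $1$,
\begin{equation}\label{unit}
\int_I\|\nabla\bu\|_{L^2}^2\dt=o(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $R\ge2(1+\tP)$. Using \eqref{Gprop} where $|p|\le R$ and \eqref{Phiprop} where $p>R$, we get
\[
p^2\le CR\,G(P)+CR^{-1/3}\Phi(p).
\]
The choice $R=2(1+\tP)\varepsilon^{-3/4}$ gives \eqref{psmall}. By interpolation and \eqref{ell},
\[
\|\nabla\bw\|_{L^{10/3}}^{10/3}\le\|\nabla\bw\|_{L^2}^{4/3}\|\nabla\bw\|_{L^6}^2\le CE^{2/3}\D .
\]
Together with \eqref{ell} and \eqref{hyp}, this implies \eqref{ubd}.

Let $\tP>0$. We use \eqref{wdiss} where $\eta_\delta*P\le R$. On the complement we have $\eta_\delta*p\ge R/2$. Thus
\begin{align*}
\mu\int_0^T\|\nabla\bu\|_{L^2}^2\dt\le\int_0^T\!\!\int\Q(\nabla\bu)\dx\dt
&\le CR\varepsilon+CR^{-4/3}\int_0^T\|p\|_{L^{10/3}}^{4/3}\|\nabla\bu\|_{L^{10/3}}^2\dt\\
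&\le CR\varepsilon+C(K_1)R^{-4/3},
\end{align*}
and the same choice of $R$ gives \eqref{case1}.

Let $\tP=0$. Then $\|p\|_{L^1}\le C\varepsilon$ by \eqref{energy}. By Sobolev's inequality, interpolation and \eqref{psmall}, $\|\bU\|_{L^2}\le C\|p\|_{L^{6/5}}=o(1)$. Testing \eqref{Lw} with $\bw$, we obtain
\[
E=-\int\rho\dot\bu\cdot\bw\dx\le\D^{1/2}\big(\|\sqrt\rho\,\bu\|_{L^2}+C\|\bU\|_{L^2}\big),
\]
which is \eqref{case0}. Finally, \eqref{unit} follows from \eqref{case1}, or from \eqref{case0} and $\|\nabla\bu\|_{L^2}^2\le C(E+\|p\|_{L^2}^2)$.
\end{proof}

In the case of Theorem \ref{t2}, \eqref{gn}, \eqref{psmall} and \eqref{hyp} give in addition
\begin{equation}\label{pinf}
\sup_{[0,T]}\big(\|p\|_{L^\infty}+\|\nabla\bU\|_{L^\infty}\big)=o(1).
\end{equation}
For small $\varepsilon$, Lemma \ref{lkey} is therefore applicable in the setting of either theorem.

\begin{lemma}\label{lA1}
There is a constant $C_1\ge A_1(0)$, independent of $K_1$ and $K_2$, such that \eqref{hyp} implies, for small $\varepsilon$,
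\begin{equation}\label{A1}
A_1(T)\le C_1+o(1).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ass}, \eqref{appdata} and \eqref{Phiprop}, we have $A_1(0)\le C$. Integrating \eqref{key} and using \eqref{psmall}, we get
\begin{equation}\label{a1}
\sup_{[0,T]}\int\Phi(p)\dx+\int_0^T\|p\|_{L^{10/3}}^{10/3}\dt\le C+o(1).
\end{equation}

To estimate $E$, multiply \eqref{Lw} by $\dot\bu$:
\[
\D=-\int F\divv\dot\bu\dx-\mu\int\bo\cdot\curl\dot\bu\dx .
\]
Here
\begin{gather*}
\divv\dot\bu=\nu^{-1}(\dot F+\dot p)+\tr(\nabla\bu)^2,\qquad
\curl\dot\bu=\dot\bo+\bo\divv\bu-\bo\cdot\nabla\bu,\\
\dot p=-\gamma\tP\divv\bu-\gamma p\divv\bu+(\gamma-1)H,
\end{gather*}
where $\tr(\nabla\bu)^2=\partial_iu^j\partial_ju^i$. Since $|F|\le C(|\nabla\bu|+|p|)$ and $\|H\|_{L^{6/5}}\le C\||\nabla\bu|^2\|_{L^{6/5}}$, it follows that
\begin{gather*}
\frac12E'+\D\le\frac{\gamma\tP}\nu\int F\divv\bu\dx+C\big(\|F\|_{L^6}+\|\bo\|_{L^6}\big)\mathcal R,\\
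\mathcal R\triangleq\big\||\nabla\bu|(|\nabla\bu|+|p|)\big\|_{L^{6/5}} .
\end{gather*}
By \eqref{kin}, $\int F\divv\bu\dx\le-\frac12\ddt\int\rho|\bu|^2\dx$. By \eqref{ell}, $\|F\|_{L^6}+\|\bo\|_{L^6}\le C\D^{1/2}$. Hence
\begin{equation}\label{a2}
\ddt\Big(E+\frac{\gamma\tP}\nu\int\rho|\bu|^2\dx\Big)+\D\le C\mathcal R^2 .
\end{equation}
We claim that $\int_0^T\mathcal R^2\dt=o(1)$.

If $\tP>0$, we use $\|f\|_{L^3}\le\|f\|_{L^2}^{1/6}\|f\|_{L^{10/3}}^{5/6}$ to get
\[
\mathcal R^2\le\|\nabla\bu\|_{L^2}^2\big(\|\nabla\bu\|_{L^3}+\|p\|_{L^3}\big)^2
\le C(K_1)\|\nabla\bu\|_{L^2}\Big(\|\nabla\bu\|_{L^{10/3}}^{10/3}+\|p\|_{L^{10/3}}^{10/3}\Big)^{1/2}.
\]
The claim then follows from the Cauchy--Schwarz inequality, \eqref{ubd} and \eqref{case1}.

If $\tP=0$, then \eqref{ell}, interpolation and \eqref{case0} give
\begin{align*}
\mathcal R^2\le C\|\nabla\bw\|_{L^{12/5}}^4+C\|p\|_{L^{12/5}}^4
&\le CE^{3/2}\D^{1/2}+C\|p\|_{L^1}^{2/3}\|p\|_{L^{10/3}}^{10/3}\\
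&\le o(1)\Big(\D+\|p\|_{L^{10/3}}^{10/3}\Big),
\end{align*}
and the claim follows from \eqref{hyp}.

Integrating \eqref{a2} and adding \eqref{a1}, we arrive at \eqref{A1}.
\end{proof}

\begin{lemma}\label{lrho}
Assume \eqref{hyp}. If $\varepsilon$ is small, then on $\R^3\times[0,T]$
\begin{equation}\label{rhob}
P\ge\sigma(\rho-\sqrt\delta)_+^\gamma,\qquad \rho\le\frac32\bar\rho .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{psib}, \eqref{energy} and \eqref{ubd}, we have $\sup_{[0,T]}\|\psi\|_{L^\infty}=o(1)$. If $I\subset[0,T]$ has length at most $1$, then \eqref{Cb}, H\"older's inequality, \eqref{ubd} and \eqref{unit} give
\[
\int_I\|\mathcal C\|_{L^\infty}\dt\le C\Big(\int_I\|\nabla\bu\|_{L^2}^2\dt\Big)^{1/12}\Big(\int_I\big(1+\|\nabla\bu\|_{L^{10/3}}^2\big)\dt\Big)^{11/12}=o(1).
\]
So there is $b=o(1)$ such that
\begin{equation}\label{b}
\|\psi\|_{L^\infty}\le b,\qquad \int_{t_1}^{t_2}\|\mathcal C\|_{L^\infty}\dt\le b(1+t_2-t_1)\qquad(0\le t_1\le t_2\le T).
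\end{equation}
We take $\varepsilon$ so small that $b\le1$ and $e^{3b/\nu}\le\frac32$. Integrating \eqref{Fpsi} along a trajectory $X(t)=X(\by,t)$, we obtain
\begin{equation}\label{traj}
\nu\log\frac{\rho(X(t_2),t_2)}{\rho(X(t_1),t_1)}=\nu\log\frac{J(t_1)}{J(t_2)}\le3b+\int_{t_1}^{t_2}\big(b-p(X(t),t)\big)\dt .
\end{equation}

Take first $t_1=0$. Since $p\ge-\tP$, the restriction \eqref{Tdelta} yields $J^{-1}\le\delta^{-1/2}$. By \eqref{flow}, $\rho-\sqrt\delta\le(\rho_0^\delta-\delta)J^{-1}$. The first inequality in \eqref{rhob} now follows from \eqref{ent0} and \eqref{flow}.

In view of \eqref{rhobar}, this inequality shows that $p\ge1$ wherever $\rho\ge\bar\rho$. Suppose that $\rho(X(t_2),t_2)>\bar\rho$, and let $t_1<t_2$ be the last time at which $\rho(X(t_1),t_1)=\bar\rho$. The integrand in \eqref{traj} is then nonpositive, so $\rho(X(t_2),t_2)\le\bar\rho e^{3b/\nu}\le\frac32\bar\rho$.
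\end{proof}

The following identity is used for Theorem \ref{t2}, and again in Section \ref{s4}. Write $\rho\dot\bu=\divv\mathbb T$ with $\mathbb T=\mathbb S-p\mathbb I$, and apply $\partial_t+\partial_k(u^k\,\cdot)$, as in \cite{H95}. This gives
\[
\rho(\partial_t+\bu\cdot\nabla)\dot u^i=\partial_j\big(\dot{\mathbb T}_{ij}+\mathbb T_{ij}\divv\bu-\mathbb T_{ik}\partial_ku^j\big)
=(\mathcal L\dot\bu)^i+\partial_j\mathbb G_{ij},
\]
where $|\mathbb G|\le C(|\nabla\bu|^2+(1+|p|)|\nabla\bu|+H)$. Test with $\dot\bu$, and use $\|H\|_{L^2}\le C\|\nabla\bu\|_{L^4}^2$ and $\|\nabla\bw\|_{L^4}^4\le CE^{1/2}\D^{3/2}$. As long as $\rho\le2\bar\rho$, we find
\begin{equation}\label{hoff2}
\D'+\mu\|\nabla\dot\bu\|_{L^2}^2\le C\big(E^{1/2}\D^{3/2}+\|p\|_{L^4}^4+\|\nabla\bu\|_{L^2}^2\big).
\end{equation}
Moreover, by \eqref{ell} and $W^{1,6}\subset L^\infty$,
\begin{equation}\label{w6}
\|\nabla^2\bw\|_{L^6}\le C\|\nabla\dot\bu\|_{L^2},\qquad \|\nabla\bw\|_{L^\infty}\le C\big(\D^{1/2}+\|\nabla\dot\bu\|_{L^2}\big).
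\end{equation}

\begin{lemma}\label{lA2}
In the case of Theorem \ref{t2}, there is a constant $C_2(K_1)\ge M$, independent of $K_2$, such that \eqref{hyp} implies, for small $\varepsilon$,
\begin{equation}\label{A2}
A_2(T)+\int_0^T\|\nabla\dot\bu\|_{L^2}^2\dt\le C_2(K_1).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{pinf} and \eqref{case1}, we may assume that $\|p\|_{L^\infty}\le\tP/2$ and $\int_0^T\|\nabla\bu\|_{L^2}^2\dt\le1$. The right-hand side of \eqref{hoff2} is then at most
\[
C(K_1)\D(1+\D)+C\|p\|_{L^{10/3}}^{10/3}+C\|\nabla\bu\|_{L^2}^2 .
\]
Since $\int_0^T\D\dt\le2K_1$, Gr\"onwall's inequality, \eqref{D0} and \eqref{w6} give
\begin{equation}\label{h}
\sup_{[0,T]}\D+\int_0^Th^2\dt\le C(K_1),\qquad h\triangleq\|\nabla\bw\|_{L^\infty}+\|\nabla\dot\bu\|_{L^2}.
\end{equation}

Differentiating the pressure equation and using $\nu\nabla\divv\bu=\nabla p+\nabla F$, we obtain
\[
\Big(\partial_t+\bu\cdot\nabla+\frac{\gamma\tP}\nu\Big)\partial_ip
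=-\partial_i\bu\cdot\nabla p-\Big(\frac\gamma\nu p+\gamma\divv\bu\Big)\partial_ip-\frac\gamma\nu P\partial_iF+(\gamma-1)\partial_iH .
\]
Let $Y=\|\nabla p\|_{L^6}$. We have $\|\nabla F\|_{L^6}\le Ch$ and $\|\nabla H\|_{L^6}\le C\|\nabla\bu\|_{L^\infty}(Y+h)$. Also $\|p\|_{L^\infty}+\|\nabla\bu\|_{L^\infty}\le o(1)+h$ by \eqref{pinf}. For small $\varepsilon$ it follows that
\[
Y'+\frac{\gamma\tP}{2\nu}Y\le C(hY+h+h^2),\qquad\text{and hence}\qquad (Y^2)'\le Ch^2(1+Y^2).
\]
Now \eqref{D0} and \eqref{h} imply \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $K_1=C_1+1$ and $K_2=C_2(K_1)$. Then choose $\varepsilon$ so small that Lemmas \ref{lA1}--\ref{lA2} apply and the term $o(1)$ in \eqref{A1} is at most $1$. These lemmas give \eqref{imp}.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}

Let $\varepsilon$ be given by Proposition \ref{prop}, and let $C_0\le\varepsilon$.

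\medskip\noindent\textbf{Step 1. The approximate solution exists on $[0,T_\delta]$.}
Fix a small $\delta$, and suppose that the maximal time of existence $T^*$ of the strong solution with data \eqref{appdata} satisfies $T^*\le T_\delta$. The quantities in \eqref{hyp} are continuous in $T$. By Proposition \ref{prop}, the bounds \eqref{imp} and all the estimates of Section \ref{s3} hold for every $T<T^*$. We now bound the $H^3$ norm on $[0,T^*)$, along the lines of \cite{HLX}. In this step only, constants may depend on $\delta$ and on the data.

By \eqref{Hb}, $H$ is bounded in $H^3$. Wherever $P\ge1$, \eqref{Fpsi} gives
\[
(\partial_t+\bu\cdot\nabla)\Big(\frac\nu\gamma\log P+\psi\Big)=-p+\mathcal C+\frac{\nu(\gamma-1)H}{\gamma P}\le C+\|\mathcal C\|_{L^\infty}.
\]
In view of \eqref{b}, we conclude that $P\le C$. Integrating \eqref{Fpsi} along trajectories then shows that $\rho\ge C^{-1}$. In particular $\|\bu\|_{L^2}+\|p\|_{L^4}\le C$. Since $\D$ is integrable in time, \eqref{hoff2} yields
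\[
\sup_{[0,T^*)}\D+\int_0^{T^*}\|\nabla\dot\bu\|_{L^2}^2\dt\le C .
\]
Hence $\|\nabla\bu\|_{L^{10/3}}\le C$, and $\|\bu\|_{L^\infty}\le C$ by \eqref{morrey}.

Put $V=(\rho-\delta,p)$ and $Z=e+\|\nabla V\|_{L^6}$. The transport equations, \eqref{ell}, \eqref{w6} and \eqref{bkm} give
\begin{gather*}
Z'\le C(1+\|\nabla\bu\|_{L^\infty})Z+C\|\nabla^2\bu\|_{L^6},\\
\|\nabla^2\bu\|_{L^6}\le C(Z+\|\nabla\dot\bu\|_{L^2}),\qquad
\|\nabla\bu\|_{L^\infty}\le C(\log Z+\|\nabla\dot\bu\|_{L^2}).
\end{gather*}
Applying Gr\"onwall's inequality to $\log Z$, we get
\begin{equation}\label{Z}
\sup_{[0,T^*)}\|\nabla V\|_{L^6}+\int_0^{T^*}\big(\|\nabla\bu\|_{L^\infty}^2+\|\nabla^2\bu\|_{L^6}^2\big)\dt\le C .
\end{equation}

Next, \eqref{moser}, applied to the pair $(\nabla\bu,V)$, gives
\begin{equation}\label{V3}
\ddt\|V\|_{H^3}^2\le C(1+\|\nabla\bu\|_{L^\infty})\|V\|_{H^3}^2+C(1+\|\nabla^2\bu\|_{H^2})\|V\|_{H^3}.
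\end{equation}
For $|\alpha|\le2$ we have
\[
\partial^\alpha\bu_t-\rho^{-1}\mathcal L\partial^\alpha\bu=\mathbf f_\alpha\triangleq[\partial^\alpha,\rho^{-1}]\mathcal L\bu-\partial^\alpha(\bu\cdot\nabla\bu+\rho^{-1}\nabla p).
\]
By \eqref{Z}, $\|\nabla\rho^{-1}\|_{L^6}\le C$ and $\|\nabla^2\rho^{-1}\|_{L^3}\le C\|V\|_{H^3}$. Therefore
\[
\|\mathbf f_\alpha\|_{L^2}\le C\|\bu\|_{H^3}^{1/2}\|\nabla^2\bu\|_{H^2}^{1/2}+C(1+\|\nabla^2\bu\|_{L^6})\|V\|_{H^3}+C\|\bu\|_{H^3}.
\]
Introduce the bilinear form
\[
a(\bv,\bz)\triangleq\int\big(\mu\nabla\bv:\nabla\bz+(\mu+\lambda)\divv\bv\divv\bz\big)\dx,
\]
and let $N=1+\|V\|_{H^3}^2+\sum_{|\alpha|\le2}a(\partial^\alpha\bu,\partial^\alpha\bu)$. Test the equation for $\partial^\alpha\bu$ with $-\mathcal L\partial^\alpha\bu$, sum over $\alpha$, and add \eqref{V3}. After Young's inequality this gives
\[
N'+c\|\nabla^2\bu\|_{H^2}^2\le C\big(1+\|\nabla\bu\|_{L^\infty}+\|\nabla^2\bu\|_{L^6}^2\big)N .
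\]
By \eqref{Z}, $N$ is bounded on $[0,T^*)$. As $\rho\ge C^{-1}$, Lemma \ref{lloc} continues the solution beyond $T^*$, a contradiction. Thus $T^*>T_\delta$, and the estimates of Section \ref{s3} hold on $[0,T_\delta]$.

\medskip\noindent\textbf{Step 2. Weak limits.}
Let $\delta_n\to0$, and attach the index $n$ to the corresponding solutions. Fix $T<\infty$; we pass to diagonal subsequences without further mention. By Section \ref{s3}, $\rho_n$ is bounded in $L^\infty$, the fields $\sqrt{\rho_n}\,\bu_n$, $\nabla\bu_n$ and $p_n$ are bounded in $L^\infty(0,T;L^2)$, and $\sqrt{\rho_n}\,\dot\bu_n$ is bounded in $L^2(0,T;L^2)$. Let $\rho$, $\bu$ and $p$ be the weak-$*$ limits, and set $P=\tP+p$.

The equations bound the time derivatives of $\rho_n$, $\rho_n\bu_n$ and $p_n$ in $L^\infty(0,T;H^{-3}(B_R))$ for every $R$. By the Arzel\`a--Ascoli theorem, these three sequences converge in $C([0,T];H^{-1}(B_R))$. Also $\bu_n\rightharpoonup\bu$ in $L^2(0,T;H^1(B_R))$. As in \cite{Lions}, it follows that
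\begin{equation}\label{prod}
\rho_n\bu_n\to\rho\bu,\qquad \rho_n\bu_n\otimes\bu_n\to\rho\bu\otimes\bu,\qquad p_n\bu_n\to p\bu
\end{equation}
in the sense of distributions. Expanding the square, we deduce that
\begin{equation}\label{rhou}
\sqrt{\rho_n}\,(\bu_n-\bu)\to0\quad\text{in }L^2(B_R\times(0,T)).
\end{equation}
Moreover, $p$ is weakly continuous in time with values in $L^2$, and $p_n(t)\rightharpoonup p(t)$ in $L^2$ for every $t$. Define $\bU$, $\bw$, $F$ and $\bo$ from the limit by \eqref{not} and \eqref{Uw}. Then $\bU_n(t)\rightharpoonup\bU(t)$ in $D^1$ for every $t$. By Rellich's theorem and dominated convergence,
\begin{equation}\label{Un}
\bU_n\to\bU\quad\text{in }L^2(B_R\times(0,T)).
\end{equation}

\medskip\noindent\textbf{Step 3. Strong convergence of the regular part.}
Put $\bz_n=\bw_n-\bw$. This sequence is bounded in $L^\infty(0,T;D^1)$ and tends weakly to zero. By \eqref{rhou} and \eqref{Un}, $\sqrt{\rho_n}\,\bz_n\to0$ in $L^2(B_R\times(0,T))$ for every $R$. For $\varphi\in C_c^\infty(\R^3)$, \eqref{Lw} therefore gives
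\[
\int_0^Ta(\bz_n,\varphi^2\bz_n)\dt=-\int_0^T\!\!\int\sqrt{\rho_n}\,\dot\bu_n\cdot\varphi^2\sqrt{\rho_n}\,\bz_n\dx\dt-\int_0^Ta(\bw,\varphi^2\bz_n)\dt\longrightarrow0 .
\]
On the other hand,
\[
a(\varphi\bz,\varphi\bz)=a(\bz,\varphi^2\bz)+\int\big(\mu|\bz|^2|\nabla\varphi|^2+(\mu+\lambda)(\bz\cdot\nabla\varphi)^2\big)\dx .
\]
By H\"older's inequality and the bound on $\bz_n$ in $L^6$, we conclude that
\[
\limsup_{n\to\infty}\int_0^T\|\nabla(\varphi\bz_n)\|_{L^2}^2\dt\le CT\|\nabla\varphi\|_{L^3}^2 .
\]
Choose $\varphi(\bx)=\chi(\log|\bx|/\log\ell)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\varphi=1$ on $B_\ell$ and $\|\nabla\varphi\|_{L^3}^3\le C(\log\ell)^{-2}$. Letting $\ell\to\infty$, we obtain $\bw_n\to\bw$ in $L^2(0,T;H^1(B_R))$ for every $R$. Together with \eqref{Un} and the bound on $\bu_n$ in $L^\infty(0,T;L^6)$, this gives
\begin{equation}\label{strong}
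F_n\to F,\quad \bo_n\to\bo\ \text{ in }L^2(B_R\times(0,T)),\qquad
\bu_n\to\bu\ \text{ in }L^r(B_R\times(0,T)),\quad r<6 .
\end{equation}

\medskip\noindent\textbf{Step 4. The equations.}
The balances of mass and momentum pass to the limit by \eqref{prod}. The approximate total energy satisfies
\[
\partial_t\mathcal E_n+\divv\big((\mathcal E_n+P_n)\bu_n-\mathbb S_n\bu_n\big)=H_n-\Q(\nabla\bu_n).
\]
For a test function $\phi$, the right-hand side contributes at most
\[
\|\eta_{\delta_n}*\phi-\phi\|_{L^\infty}\int_0^T\!\!\int\Q(\nabla\bu_n)\dx\dt\longrightarrow0 .
\]
Every term on the left-hand side is linear in $\rho_n$, $P_n$ or $\nabla\bu_n$, with a coefficient that is a polynomial of degree at most three in $\bu_n$. So these terms converge by \eqref{strong}. The initial values converge in $L^1_{\loc}$. Hence $(\rho,\bu,P)$ is a weak solution in the sense of Definition \ref{def}.

To obtain \eqref{pe}, write the approximate pressure equation as
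\[
\partial_tp_n+\divv(p_n\bu_n)+\gamma\tP\divv\bu_n=(\gamma-1)\big(\Q(\nabla\bu_n)-p_n\divv\bu_n\big)+(\gamma-1)\big(H_n-\Q(\nabla\bu_n)\big).
\]
The following identity holds for the approximations and for the limit:
\[
\Q(\nabla\bu)-p\divv\bu=F\divv\bu+\mu|\bo|^2+2\mu\divv(\bu\cdot\nabla\bu-\bu\divv\bu).
\]
By \eqref{strong}, each term on its right-hand side passes to the limit. This proves \eqref{pe}.

The bounds in \eqref{class} follow by lower semicontinuity from \eqref{imp}, \eqref{energy}, \eqref{psmall}, \eqref{ubd} and \eqref{ell}, since $|p|^{7/3}\le C(p^2+\Phi(p))$. For $P\ge\sigma\rho^\gamma$ we use \eqref{rhob} and the convexity of $s\mapsto s^\gamma$. In the case of Theorem \ref{t2}, \eqref{class2} follows in the same way from \eqref{pinf}, \eqref{A2} and \eqref{w6}. Then $\bu\in L^2_{\loc}([0,\infty);W^{1,\infty})$, so $\rho$ is obtained from $\rho_0$ by a bi-Lipschitz flow as in \eqref{flow}. It is therefore positive a.e. if $\rho_0$ is.

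\medskip\noindent\textbf{Step 5. Large-time behavior.}
Both $p$ and $\nabla\bu$ belong to $L^{10/3}(\R^3\times(0,\infty))$. When \eqref{pe} is mollified in space, the commutator therefore tends to zero in $L^{5/3}_{\loc}$, by \cite[Lemma II.1]{DL}. The mollifications of $p$ converge in $L^{10/3}$, so their images under $\Phi'$ converge in $L^{5/2}$. Consequently,
\[
\Phi(p)_t+\divv\big(\Phi(p)\bu\big)=-\Psi(p)\divv\bu+(\gamma-1)\Phi'(p)\Q(\nabla\bu).
\]
By \eqref{Phiprop} and \eqref{Psi}, the right-hand side is in $L^1(\R^3\times(0,\infty))$. The flux $\Phi(p)\bu$ is in $L^1(\R^3\times(0,T))$ for each $T$, because $\Phi(p)\in L^1(0,T;L^{6/5})$. Thus $\int\Phi(p)\dx$ agrees for a.e. $t$ with a function whose derivative is in $L^1(0,\infty)$, and this function has a limit at infinity.

The limit is zero. Indeed, $\int\Phi(p)\dx\le C\|p\|_{L^{7/3}}^{7/3}\le C\|p\|_{L^2}^{3/2}\|p\|_{L^{10/3}}^{5/6}$, and $\|p\|_{L^{10/3}}^{10/3}$ is integrable in time. Finally, $|p|^{7/3}\le\tau^{1/3}p^2+C(\tau)\Phi(p)$ for every $\tau>0$. This gives \eqref{decay} outside a null set of times, and for all times by weak continuity. Theorems \ref{t1} and \ref{t2} are proved.\hfill$\Box$

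\begin{thebibliography}{99}\small
\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984), 61--66.
\bibitem{BB} D. Bresch and C. Burtea, Extension of the Hoff solutions framework to cover compressible Navier--Stokes equations with possible anisotropic viscous tensor, Indiana Univ. Math. J. 72 (2023).
\bibitem{De} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, Comm. Partial Differential Equations 22 (1997), 977--1008.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{DM} R. Duan and H. Ma, Global existence and convergence rates for the 3-D compressible Navier--Stokes equations without heat conductivity, Indiana Univ. Math. J. 57 (2008), 2299--2319.
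\bibitem{Fe} E. Feireisl, Dynamics of Viscous Compressible Fluids, Oxford University Press, 2004.
\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.
\bibitem{GH} Y. Gu and X. Huang, Implosion for the three-dimensional full compressible Navier--Stokes equations, arXiv:2612.07259.
\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{H97} D. Hoff, Discontinuous solutions of the Navier--Stokes equations for multidimensional flows of heat-conducting fluids, Arch. Ration. Mech. Anal. 139 (1997), 303--354.
\bibitem{HL} X. Huang and J. Li, Global classical and weak solutions to the three-dimensional full compressible Navier--Stokes system with vacuum and large oscillations, Arch. Ration. Mech. Anal. 227 (2018), 995--1059.
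\bibitem{HLX} X. Huang, J. Li and Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.
\bibitem{HX} X. Huang and Z. Xin, On formation of singularity for non-isentropic Navier--Stokes equations without heat-conductivity, Discrete Contin. Dyn. Syst. 36 (2016), 4477--4493.
\bibitem{LS} Q. Lei and X. Song, Global well-posedness and large-time behavior of strong solutions to the two-dimensional full compressible Navier--Stokes equations with large initial data and vacuum at infinity, arXiv:2611.37646.
\bibitem{Li} J. Li, Global well-posedness of non-heat conductive compressible Navier--Stokes equations in 1D, Nonlinearity 33 (2020), 2181--2210.
\bibitem{LX} J. Li and Z. Xin, Entropy bounded solutions to the one-dimensional compressible Navier--Stokes equations with zero heat conduction and far field vacuum, Adv. Math. 361 (2020), 106923.
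\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.
\bibitem{LZ} T.-P. Liu and Y. Zeng, Compressible Navier--Stokes equations with zero heat conductivity, J. Differential Equations 153 (1999), 225--291.
\bibitem{Maj} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{Mal} D. Maltese, M. Mich\'alek, P. B. Mucha, A. Novotn\'y, M. Pokorn\'y and E. Zatorska, Existence of weak solutions for compressible Navier--Stokes equations with entropy transport, J. Differential Equations 261 (2016), 4448--4485.
\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.
\bibitem{NV} F. Nazarov and A. Volberg, Heat extension of the Beurling operator and estimates for its norm, St. Petersburg Math. J. 15 (2004), 563--573.
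\bibitem{PSW} S. Petermichl, L. Slavin and B. D. Wick, New estimates for the Beurling--Ahlfors operator on differential forms, J. Operator Theory 65 (2011), 307--324.
\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011), 36--47.
\bibitem{TW} Z. Tan and H. Wang, Global existence and optimal decay rate for the strong solutions in $H^2$ to the 3-D compressible Navier--Stokes equations without heat conductivity, J. Math. Anal. Appl. 394 (2012), 571--580.
\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995), 1108--1141.
\bibitem{WZ} S. Wang and X. Zhong, Global weak solutions to the isentropic compressible Navier--Stokes equations with vacuum and unbounded density in a half-plane under Dirichlet boundary conditions, arXiv:2601.11852.
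\bibitem{WenZhu} H. Wen and C. Zhu, Global solutions to the three-dimensional full compressible Navier--Stokes equations with vacuum at infinity in some classes of large data, SIAM J. Math. Anal. 49 (2017), 162--221.
\bibitem{Xin} Z. Xin, Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density, Comm. Pure Appl. Math. 51 (1998), 229--240.
\bibitem{XY} Z. Xin and W. Yan, On blowup of classical solutions to the compressible Navier--Stokes equations, Comm. Math. Phys. 321 (2013), 529--541.
\bibitem{Zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, Differ. Equ. 36 (2000), 701--716.
\end{thebibliography}
\end{document}
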